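\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{\bf Conformal properties of the planar four-gluon integrand at all loops:
divergent integrals with a convergent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Drummond, Korchemsky and Sokatchev observed that, through five loops, the planar
four-gluon amplitude in $\cN=4$ SYM is made of dual conformal integrals which
converge off shell. This is known to fail at eight loops, where the divergences
were found to cancel in the sum. We determine what happens at every loop order.
We show that when any group of points collides, the integrand of the dual
correlator factorizes into two integrands of the Konishi three-point function and
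stays exactly two powers of the distance away from a divergence. Consequently the
four-gluon integrand, completed by terms which vanish on shell, is absolutely
integrable in four dimensions, and its integral is exactly dual conformal. No
completion is needed with the Higgs regulator. None is needed off shell either,
provided the conjectured ten-dimensional symmetry of half-BPS correlators holds.
The individual integrals behave in the opposite way: at $L\ge8$ loops the
amplitude contains one with a divergence of degree $2\lfloor L/8\rfloor-2$.
\end{abstract}

\section{Introduction}

The loop integrand of a planar amplitude in $\cN=4$ SYM is a rational function of
the dual coordinates $x_i$, defined by $p_i=x_i-x_{i+1}$, and it is covariant
under conformal transformations of these coordinates \cite{magic}. Whether the
symmetry survives the integration is a question of convergence. The infrared
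divergences of the massless amplitude can be removed by taking $p_i^2\neq0$, or by
giving a mass to the outermost propagators \cite{AHPS}. A second source of
divergences remains, namely the regions where several points $x_i$ collide. These
regions are the subject of the present paper.

\subsection{Dual conformal integrals off shell}

Suppose that $k$ points, at most one of them external, approach each other at
distances of order $\rho$. Power counting in this region gives
$\int d\rho\,\rho^{\omega-1}$. We call the set of colliding points a
\emph{cluster} and $\omega$ its \emph{degree of convergence}. Drummond, Korchemsky
and Sokatchev \cite{DKS} found that, through five loops, every integral present in
the four-gluon amplitude \cite{BCDKS,BCJK} has $\omega>0$ for all clusters, while
every absent one has a divergent cluster. They conjectured that only convergent
integrals occur at any order. They also conjectured that the complete off-shell
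amplitude, which may contain extra integrals vanishing on shell, is dual
conformal. This was the assumption behind their derivation of the finite part of
the amplitude.

The first conjecture holds through seven loops \cite{BDSSV,EHKS12}. At eight loops
Bourjaily, Heslop and Tran \cite{BHT8} found 560 contributing integrals which
diverge off shell, and checked that the divergences cancel in combination. The
integrand has since been constructed up to thirteen loops
\cite{BHT10,HSTZ,BHST,L13}, but we know of no all-loop result about these
divergences or their cancellation. The ultraviolet finiteness of the theory does
not settle the matter. It concerns regularized integrals, and it says nothing about
power divergences or about terms which vanish only after a partial integration.

\subsection{Factorization at short distances}

The square of the amplitude is the light-like limit of the correlator of four
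stress-tensor multiplets \cite{EKS,super,ABMS}. The $L$-loop integrand of this
correlator is a function $F_n$ of $n=4+L$ points, symmetric in all of them
\cite{EHKS11}. Our first result is its exact leading behavior when any $k$ points
collide. Put $x_i=\rho u_i$ for these points and $x_j=w_j/w_j^2$ for the others.
Then, for all $n\ge5$ and $2\le k\le n-2$, and for gauge group $SU(N)$ with any $N$,
\begin{equation}\label{main}
F_n=\prod_j (w_j^2)^4\,\Big[\,6\,\rho^{\,6-4k}\,K_k(u)\,K_{n-k}(w)
+O(\rho^{\,7-4k})\Big]\,.
\end{equation}
Here $K_k$ is the $(k-2)$-loop integrand of the three-point function of two
stress-tensor multiplets and the Konishi operator. It never vanishes identically,
so that
\begin{equation}\label{omega2}
\omega=2\qquad\mbox{for every cluster, at every loop order.}
\end{equation}

The two smallest cases are known. For $k=2$, the operator product expansion (OPE)
was used in \cite{EHKS11} to show that $F_n$ has simple poles. For $k=3$,
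Eq.~(\ref{main}) is the `triangle rule' \cite{EHKS12,BHT10,HSTZ}, which was also
obtained from Konishi exchange. What we add is the use of the permutation symmetry
to move two of the four external operators into an arbitrary cluster, and the
resulting factorization for all $k$.

\subsection{Convergence of the amplitude}

Relation (\ref{omega2}) implies that the four-gluon integrand has an off-shell
completion, of the kind anticipated in \cite{DKS}, which is absolutely integrable
in four dimensions at all loops. Its integral therefore depends on the two
conformal cross-ratios only.

We then ask when the extra integrals can be omitted. With the Higgs regulator they
can, as we show using the soft-scalar representation of Coulomb branch integrands
\cite{CEKS,Kiermaier,EFK}. For the off-shell continuation of \cite{DKS} we reach
the same conclusion only conditionally. There we assume the ten-dimensional
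symmetry conjectured by Caron-Huot and Coronado \cite{CC}, which we do not prove
and which is used nowhere else in the paper.

\subsection{Divergences of individual integrals}

The eight-loop divergences are logarithmic, and one might hope that nothing worse
ever happens. We show that at every $L\ge8$ the amplitude contains, with a non-zero
coefficient, an integral with a cluster of loop points for which
\begin{equation}\label{power}
\omega=2-2\lfloor L/8\rfloor\,.
\end{equation}
Power divergences are thus present at sixteen loops at the latest, and their degree
is unbounded. Comparing with (\ref{omega2}), we see that at least
$2\lfloor L/8\rfloor$ powers of $\rho$ cancel in the sum. This part relies on the
eight-loop results of \cite{BHT8} and on the usual graph-by-graph form of the
amplitude/correlator duality.

\section{Structure of the loop integrand. Power counting for clusters}

In this section we collect the published results that we need, and reduce absolute
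convergence to the power counting of one cluster at a time.

\subsection{Amplitude and correlator}

Let $M(I)$ be the planar four-gluon integrand, divided by the tree amplitude and
symmetrized in the set $I$ of loop points, with $M(\emptyset)=1$. For
$I=\{5,\dots,4+L\}$ we write $M^{(L)}$. With Euclidean loop points and
$a=g^2N/(8\pi^2)$,
\begin{equation}\label{amp}
{\cal M}_4=1+\sum_{L\ge1}\frac{(-a/2)^L}{L!}\int\prod_{j=5}^{4+L}
\frac{d^4x_j}{\pi^2}\;M^{(L)}\,,\qquad
M^{(1)}=\frac{x_{13}^2x_{24}^2}{x_{15}^2x_{25}^2x_{35}^2x_{45}^2}\,.
\end{equation}
Let $\cO_p(x,y)={\rm tr}\,(y\cdot\phi)^p$, with $y^2=0$, be the half-BPS operators,
let $\cO=\cO_2$, and let $\cL$ be the chiral on-shell Lagrangian. All correlators
are taken at separated points. We use the following facts.

(i) Superconformal symmetry implies \cite{EHKS11,CDHS} that a correlator of at most
three operators $\cO_p$ and at least one $\cL$ vanishes, and that for $n\ge5$
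\begin{equation}\label{born}
\vev{\cO_{p_1}(1)\cdots\cO_{p_4}(4)\,\cL(x_5)\cdots\cL(x_n)}
=\kappa\,\lambda^{n-4}\,R\;H_{p_1p_2p_3p_4}+O(a^{n-3})\,.
\end{equation}
Here $\lambda$ is a numerical multiple of $a$, the constant $\kappa$ does not depend
on $n$, and
\begin{align}\label{R}
R={}&y_{12}^4y_{34}^4\,x_{13}^2x_{14}^2x_{23}^2x_{24}^2
+y_{12}^2y_{23}^2y_{34}^2y_{14}^2\,x_{13}^2x_{24}^2
\,(x_{13}^2x_{24}^2-x_{12}^2x_{34}^2-x_{14}^2x_{23}^2)\nonumber\\
&+\mbox{cyclic permutations of }2,3,4\,.
\end{align}
The function $H$ is rational, with poles only at $x_{ij}^2=0$ and conformal weight
four at $x_5,\dots,x_n$.

(ii) For any $N$, the function $F_n=H_{2222}$ equals $P_n/\prod_{i<j}x_{ij}^2$, where
$P_n$ is a polynomial in the $x_{ij}^2$ which is symmetric in all $n$ points
\cite{EHKS11,EHKS12}. The first cases do not depend on $N$:
\begin{equation}\label{P567}
P_5=1\,,\qquad P_6=\frac1{48}\sum_{S_6}x_{12}^2x_{34}^2x_{56}^2\,,\qquad
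P_7=\frac1{20}\sum_{S_7}x_{12}^4\,x_{34}^2x_{45}^2x_{56}^2x_{67}^2x_{73}^2\,.
\end{equation}

(iii) In the planar theory \cite{EKS,super,ABMS,EHKS12},
\begin{equation}\label{dual}
\lim_{x_{12}^2,x_{23}^2,x_{34}^2,x_{14}^2\to0}\xi\,F_{4+L}
=\frac12\sum_{I}M(I)\,M(\bar I)\,,\qquad
\xi=x_{12}^2x_{23}^2x_{34}^2x_{14}^2\,x_{13}^4x_{24}^4\,,
\end{equation}
where $I$ runs over the subsets of the loop points and $\bar I$ is the complement.

\subsection{A criterion for absolute convergence}\label{crit}

Consider an integrand ${\cal I}=P/\prod_{i<j}(x_{ij}^2)^m$, where $P$ is a
polynomial, with weight four at each loop point. For a cluster $S$ of $k$ points set
$x_i=x_0+\rho u_i$, $i\in S$, with all other variables generic. We define
$\omega(S)$ by
\begin{equation}\label{omdef}
{\cal I}\sim\rho^{\,\omega(S)-4(k-1)}\,,\qquad\rho\to0\,.
\end{equation}
For a monomial in the $x_{ij}^2$ this gives $\omega(S)=4(k-1)-2E(S)$, where $E(S)$
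is the number of denominator factors minus the number of numerator factors with
both ends in $S$. The divergent example of \cite{DKS} has $k=5$ and $E=8$.

If $\omega(S)>0$ for every cluster, then ${\cal I}$ is absolutely integrable for
any distinct Euclidean external points. This is a form of Weinberg's theorem
\cite{Weinberg}. In our case the positivity of $\omega$ results from cancellations
inside $P$, and one might fear that these are lost when clusters are nested. We
therefore give the proof, using Hepp sectors \cite{Hepp}.

Because of its conformal weight, ${\cal I}$ defines a density on the compact space
$(S^4)^L$, so it suffices to integrate over a neighborhood of each configuration.
Choose a frame in which all the points are finite. They fall into groups of
coincident points, each containing at most one external point, and the propagators
between different groups are bounded. Divide the neighborhood into sectors
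according to the ordering of the distances within the groups. In a given sector, go
through these pairs in order of increasing distance and keep a pair unless it closes
a cycle. This produces a forest, with edge vectors $|z_1|\le\dots\le|z_r|$. Together
with one point from each group (the external one, if present), the $z_e$ are linear
coordinates.

If $z_e$ is the longest edge on the path from $i$ to $j$, then by construction
$|z_e|\le|x_{ij}|\le n|z_e|$. Let $b_e$ be the number of pairs $(i,j)$ associated
with $e$ in this way. Expand $P$ into monomials in the $z_e$. A monomial of degree
$d_e$ in $z_e$ contributes at most ${\rm const}\times\prod_e|z_e|^{d_e-2mb_e}$ to
$|{\cal I}|$. This is integrable over the sector if
\begin{equation}\label{partial}
\sum_{e\le q}\,(4+d_e-2mb_e)>0\,,\qquad q=1,\dots,r\,.
\end{equation}
The edges $z_1,\dots,z_q$ form spanning trees of disjoint clusters $S_\alpha$. Summed
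over the tree of $S_\alpha$, the numbers $b_e$ give the number of pairs in
$S_\alpha$. The numbers $d_e$ give at least the order to which $P$ vanishes when
$S_\alpha$ collapses, since the edges of the tree are a complete set of relative
coordinates for $S_\alpha$. Hence the sum in (\ref{partial}) is at least
$\sum_\alpha\omega(S_\alpha)>0$, which proves the criterion.

We shall also need two simple properties of $\omega$. The first concerns the product
of two integrands with disjoint sets of loop points. A cluster containing loop points
of both factors has $\omega=\omega_1+\omega_2$ if it includes an external point, and
$\omega=\omega_1+\omega_2+4$ if it does not, with $\omega_i=0$ for a single point. The
bounds $\omega\ge1$ and $\omega\ge2$ are therefore preserved by sums and products. By
induction on $L$, they pass from the left-hand side of a relation such as
(\ref{dual}) to $M$ itself. The second property is that, for clusters of loop points,
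a lower bound on $\omega$ survives any finite limit in the external variables.
Indeed, once the denominators are cleared, it is a linear condition on the
coefficients of a polynomial of bounded degree.

\section{Factorization at short distances. The Konishi integrand}

In this section we derive (\ref{main}). We denote the $k$ colliding points by $S$ and
the other $n-k$ points by $T$. The function
$\hat F_n=F_n\prod_{j\in T}(w_j^2)^{-4}$ is obtained from $F_n$ by the substitutions
\begin{equation}\label{subs}
x_{ii'}^2\to\rho^2u_{ii'}^2\,,\qquad x_{jj'}^2\to w_{jj'}^2\,,\qquad
x_{ij}^2\to1-2\rho\,u_i\cdot w_j+\rho^2u_i^2w_j^2\,,
\end{equation}
where $i,i'\in S$ and $j,j'\in T$.

\subsection{Examples up to three loops}

Let $U=\prod_{i<i'}u_{ii'}^2$ and $W=\prod_{j<j'}w_{jj'}^2$. The leading terms come
from the monomials in (\ref{P567}) with the fewest factors inside $S$. Counting them,
we find
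\begin{align}\label{examples}
\hat F_5\big|_{k=2}&\simeq\frac{1}{\rho^{2}\,UW}\,,&
\hat F_6\big|_{k=4}&\simeq\frac{2\sum_{i<i'}u_{ii'}^2}{\rho^{10}\,UW}\,,\nonumber\\
\hat F_6\big|_{k=3}&\simeq\frac{6}{\rho^{6}\,UW}\,,&
\hat F_7\big|_{k=3}&\simeq\frac{12\sum_{j<j'}w_{jj'}^2}{\rho^{6}\,UW}\,.
\end{align}
All four expressions have the form (\ref{main}), with
\begin{equation}\label{K234}
K_2=\frac1{6U}\,,\qquad K_3=\frac1U\,,\qquad K_4=\frac2U\sum_{i<i'}u_{ii'}^2\,.
\end{equation}

\subsection{Extension to all loops}

Since $F_n$ is symmetric, we may choose the labels so that $1,2\in S$ and $3,4\in T$.
Then every term of (\ref{R}) except the first vanishes at $\rho=0$, and
\begin{equation}\label{Rlim}
R=\frac{y_{12}^4y_{34}^4}{(w_3^2w_4^2)^2}+O(\rho)\,.
\end{equation}
With this choice $F_n$ scales in the same way as the correlator (\ref{born}). The
operators in $S$ have total dimension $4k-4$, so their OPE is
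\begin{equation}\label{ope}
\cO(\rho u_1)\,\cO(\rho u_2)\prod_{i\in S\setminus\{1,2\}}\cL(\rho u_i)
=\rho^{\,4-4k}\sum_A\rho^{\,\Delta_A}\,C_A(u)\,A(0)\,.
\end{equation}
The sum runs over local gauge invariant operators. At a fixed order in $a$, an
operator of classical dimension $\Delta$ contributes $\rho^{\Delta}$ times a
polynomial in $\ln\rho$.

The identity operator gives the product of the correlators of the operators in $S$
and in $T$. Each contains only two $\cO$'s, and at least one contains a Lagrangian,
so the product vanishes by (i). All other operators have $\Delta\ge2$. Since $F_n$ is
rational, it follows already that $F_n=O(\rho^{6-4k})$.

The operators with $\Delta=2$ are the Konishi operator $\cK\propto{\rm tr}\,\phi^I\phi^I$
and $\cO$ itself, in the ${\bf 20'}$ of $SU(4)$. We project the pair $1,2$ on the
$SU(4)$ singlet. This removes $\cO$ and leaves the leading term of (\ref{Rlim})
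unchanged. Normalize the two-point function of $\cK$ to one and define
\begin{equation}
\vev{\cO(u_1)\,\cO(u_2)\,\cL(u_3)\cdots\cL(u_k)\,\cK(\infty)}
=y_{12}^4\;c_k(u;a)\,.
\end{equation}
This is the coefficient of $\cK$ in (\ref{ope}). After an inversion,\footnote{To
preserve the chirality of $\cL$, the inversion should be combined with a reflection.
This has no effect on functions of the distances.} the same definition gives the
correlator of $\cK(0)$ with the operators in $T$. The Konishi contribution to
(\ref{born}) is therefore
\begin{equation}\label{kon}
\rho^{\,4-4k+\Delta_\cK}\;c_k(u;a)\,c_{n-k}(w;a)\;
\frac{y_{12}^4y_{34}^4}{(w_3^2w_4^2)^2}\prod_{j\in T}(w_j^2)^4\,,
\qquad\Delta_\cK=2+O(a)\,.
\end{equation}
All other singlet contributions are suppressed by at least one power of $\rho$.

It remains to extract the lowest order in $a$. Take first $n=k+2$, with $k\ge3$. The
correlator is then of order $a^{k-2}$, while $c_2$ is non-zero in the free theory.
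Hence $c_k=O(a^{k-2})$, and for all $k\ge2$ we can define $K_k$ by
\begin{equation}\label{Kdef}
c_k(u;a)=\sqrt{6\kappa}\;\lambda^{k-2}\,K_k(u)+O(a^{k-1})\,.
\end{equation}
For general $n$ the product $c_k\,c_{n-k}$ now starts at order $a^{n-4}$, which is the
order of $F_n$ in (\ref{born}). Neither the anomalous dimension of $\cK$ nor the
corrections in (\ref{Kdef}) can contribute at this order. Comparing (\ref{kon}) with
(\ref{born}) and (\ref{Rlim}), we obtain (\ref{main}).

The examples (\ref{examples}) show that $K_2,K_3,K_4$ are given by (\ref{K234}), up to
the choice of the sign of $\cK$. Each higher $K_k$ can be read off from $F_{k+2}$. All
the remaining cases of (\ref{main}) then express the singularities of $F_n$ in terms
of lower loop orders.

Finally, we show by induction that no $K_m$ vanishes. Suppose that $K_m\neq0$.
Equation (\ref{main}) with $k=3$ and $K_3=1/U$ says that the polynomial $P_{m+3}$ does
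not vanish identically at $x_1=x_2=x_3$. Then it does not vanish identically at
$x_1=x_2$ either, and (\ref{main}) with $k=2$ gives $K_{m+1}\neq0$. The argument applies
at each $N$ and in the planar limit. Comparison with (\ref{omdef}) gives
(\ref{omega2}).

\subsection{A check at four loops}

The first case which goes beyond the triangle rule is $n=8$, $k=4$. According to
(\ref{main}) and (\ref{K234}), each product $u_{ii'}^2w_{jj'}^2/(\rho^{10}UW)$ should
occur in $\hat F_8$ with coefficient $6\cdot2\cdot2=24$.

The planar $F_8$ is a sum of three graphs \cite{EHKS12}. Their denominators form the
hexagonal bipyramid, the snub disphenoid and the square antiprism. The coefficients are
$1,1,-1$, and the symmetry groups have orders $24,8,16$. None of the graphs contains
four mutually adjacent vertices. The leading terms thus come from sets $S$ which form
two triangles with a common edge, with no numerator joining the two tips, and $T$ is
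then automatically of the same type. The three graphs have $18-6$, $18-6$ and $8$ such
sets. Once the labels of the tips are prescribed, $S$ and $T$ can each be labeled in
four ways. The coefficient is therefore
\begin{equation}
16\left(\frac{12}{24}+\frac{12}{8}-\frac{8}{16}\right)=24\,,
\end{equation}
as predicted.

\section{Convergence of the four-gluon amplitude}

We now turn to the amplitude, and consider in turn different ways of removing its
infrared divergences.

\subsection{Off-shell regime}\label{offshell}

Define $M_{\rm off}$ recursively by relation (\ref{dual}) with the limit omitted,
\begin{equation}\label{Moff}
\xi\,F_{4+L}=\frac12\sum_IM_{\rm off}(I)\,M_{\rm off}(\bar I)\,,\qquad
M_{\rm off}(\emptyset)=1\,.
\end{equation}
Then $M_{\rm off}$ consists of the terms of $M$, evaluated at generic external points,
and of further conformal terms, each of which carries a factor $x_{i,i+1}^2=p_i^2$. At
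one loop it is the off-shell box used in \cite{DKS}.

A cluster contains at most one external point, so (\ref{omega2}) applies to it and
$\xi$ does not affect its scaling. By Section~\ref{crit}, $M_{\rm off}^{(L)}$ has
$\omega\ge2$ for all clusters and is \emph{absolutely integrable for every $L$}. We may
then make conformal changes of variables under the integral sign, with no regulator.
Since the weights at the external points vanish, to all orders
\begin{equation}\label{uv}
{\cal M}_4^{\rm off}={\cal M}_4^{\rm off}\!\left(
\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}\,,\;
\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}\right).
\end{equation}
For equal virtualities $p_i^2=-m^2$ this is a function of $m^4/(st)$ alone, which is
the form of dual conformal invariance assumed in \cite{DKS}. We stress that
(\ref{Moff}) is a gauge invariant completion of the integrand. We do not identify it
with an off-shell Green function of gluons.

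\subsection{Clusters in more general correlators}

To dispense with the extra terms in $M_{\rm off}$, we need bounds for correlators which
have no permutation symmetry. Supersymmetry takes over its role. We write a Lagrangian
as a descendant with respect to supercharges which annihilate another operator, a
device familiar from proofs of non-renormalization theorems \cite{BGS,BBP}.

Let $Z=y\cdot\phi$ and $\bar Z=\bar y\cdot\phi$ be scalars with R-charges $J=1$ and
$J=-1$. The eight chiral supercharges anticommute on gauge invariant operators. The four
with $J=1/2$ annihilate $Z$, and we call their product $q$. The other four annihilate
$\bar Z$, and we call their product $\bar q$. The Lagrangian is annihilated by all
eight, and $\cL\propto q\,\cO(\bar y)\propto\bar q\,\cO(y)$ \cite{super}. Therefore
\begin{align}
\cO_p(x_1,y)\,\cL(x_2)\cdots\cL(x_k)&\propto
q\,\big[\cO_p(x_1,y)\,\cO(x_2,\bar y)\,\cL(x_3)\cdots\cL(x_k)\big]\,,\label{q1}\\
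\cL(x_1)\,\cL(x_2)\cdots\cL(x_k)&\propto
\bar q\,q\,\big[\cO(x_1,y)\,\cO(x_2,\bar y)\,\cL(x_3)\cdots\cL(x_k)\big]\,.\label{q2}
\end{align}
We apply the OPE to the brackets. The supercharges act on it term by term, as one sees
by moving them to the remaining operators of the correlator and back.

The bracket in (\ref{q1}) has dimension $p+4k-6$ and charge $J=p-2$. An operator of
classical dimension $\Delta$ thus contributes with
\begin{equation}
\omega=\Delta-(p+4k-6)+4(k-1)=\Delta-J\,.
\end{equation}
The field $Z$ has $\Delta-J=0$, while every other field and every covariant derivative
has $\Delta-J\ge1$. The operators with $\Delta=J$ are built from $Z$ alone, and $q$
annihilates them. In (\ref{q2}) we have $J=0$, the identity is annihilated, and all other
operators have $\Delta\ge2$. We conclude that in any correlator of local operators
\begin{equation}\label{bounds}
\omega\ge1\quad\mbox{for }\ \cO_p\,\cL\cdots\cL\,,\qquad\quad
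\omega\ge2\quad\mbox{for }\ \cL\cdots\cL\,.
\end{equation}
In particular, these bounds hold for all the functions $H_{p_1p_2p_3p_4}$ and for their
planar limits.

\subsection{Off-shell regime without extra integrals}\label{naive}

The continuation used in \cite{DKS} keeps just the terms of $M$. It depends in principle
on how $M$ is written, since the $x_{ij}^2$ obey Gram identities in four dimensions. The
conjecture of \cite{CC} selects a way of writing it. It states that the planar $F_n$ has
a representation for which the Taylor expansion in $y$ of
\begin{equation}\label{10d}
F_n(X_{ij}^2)\,,\qquad X_{ij}^2=x_{ij}^2+y_{ij}^2\,,\qquad y_5=\dots=y_n=0\,,
\end{equation}
generates all the planar $H_{p_1p_2p_3p_4}$, suitably normalized. This agrees with the
known correlators through five loops, and there is no Gram ambiguity through seven loops
\cite{CC}. In this subsection we assume the conjecture.

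Since $y_i^2=0$, only the six distances between external points are shifted in
(\ref{10d}). The product $\xi(X)F_n(X)$ has no poles in these distances, so it is a
polynomial in the six independent variables $y_{ij}^2$. Its coefficients are finite
linear combinations of components of the functions $H$, multiplied by functions of the
external points. It therefore obeys (\ref{bounds}) for all values of the $y_{ij}^2$. Choose
\begin{equation}
y_{i,i+1}^2=-x_{i,i+1}^2\,,\qquad y_{13}^2=y_{24}^2=0\,.
\end{equation}
This deletes the terms with a factor $x_{i,i+1}^2$ and leaves the others unchanged. The
result is $\frac12\sum_IM(I)M(\bar I)$, evaluated at generic Euclidean external points. By
Section~\ref{crit}, $M^{(L)}$ itself is then absolutely integrable off shell for every
$L$, and its integral satisfies (\ref{uv}).

\subsection{Higgs regulator}

On the Coulomb branch \cite{AHPS} the factors $x_{ij}^2$ between an external point $i$ and
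a loop point $j$ become $x_{ij}^2+m_i^2$. The factors between loop points are unchanged,
and each loop point keeps weight four. We consider kinematics in which the massive
denominators do not vanish for Euclidean $x_j$.\footnote{For equal masses one may take
$x_{1,3}=(\pm\alpha,0,0,i\tau)$ and $x_{2,4}=(0,\pm\beta,0,-i\tau)$ with
$\alpha^2+\beta^2=4\tau^2<4m^2$. This covers negative $s,t$ with $|s|+|t|<16m^2$. Other
values are reached by analytic continuation.} These denominators then play no role in the
argument of Section~\ref{crit}, and only clusters of loop points have to be examined.

We use two published results. First, in the planar theory the light-like limit of the
Born-level correlator of any number of chiral stress-tensor multiplets and $L$ Lagrangians,
divided by the free correlator, is the $L$-loop integrand of the square of the massless
superamplitude, normalized by the MHV tree \cite{super,ABMS}. These correlators are
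rational functions \cite{twistor}. Second, each term in the mass expansion of the Coulomb
branch integrand is a symmetrized soft limit of massless integrands with additional
external scalars. This representation was proposed in \cite{CEKS,Kiermaier}. It resums to
a massive vertex expansion, which was derived for trees and for loop integrands in \cite{EFK}.

By (\ref{bounds}), the correlators have $\omega\ge2$ for every cluster of loop points. The
bound survives the light-like limit. It also survives the square root, because the
tree-level term of the normalized superamplitude is invertible and does not depend on the
loop points. It thus holds for all massless planar integrands, and hence for their soft
limits. For a generic position of the cluster, the Coulomb branch integrand multiplied by
its massless denominators is analytic near $m_i=\rho=0$. A bound on its order in $\rho$
which holds for each term of the mass expansion therefore holds for the whole function.
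It follows that \emph{the Higgs-regulated four-gluon integrand is absolutely integrable at
every loop order}.

\subsection{Large loop momenta}

Equation (\ref{main}) also determines the ultraviolet behavior of the on-shell integrand.
By scale invariance, large loop momenta are equivalent to small external ones, so we take
$S=\{1,2,3,4\}$. On shell, (\ref{K234}) gives
$\xi K_4=2x_{13}^2x_{24}^2(x_{13}^2+x_{24}^2)$, and for $L\ge2$ the left-hand side of
(\ref{dual}) is of order $\rho^6$. Since $M^{(1)}=O(\rho^4)$, the products of lower-loop
integrands are $O(\rho^8)$ by induction. Hence, for all $L\ge2$,
\begin{equation}\label{UV}
M^{(L)}\simeq12\,x_{13}^2x_{24}^2\,(x_{13}^2+x_{24}^2)\;
K_L\!\left(\frac{x_5}{x_5^2},\dots,\frac{x_{4+L}}{x_{4+L}^2}\right)
\prod_{j=5}^{4+L}\frac1{(x_j^2)^4}\,.
\end{equation}
When all the four-dimensional loop momenta are of order $\Lambda$, the integrand thus falls
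off exactly as $st(s+t)\Lambda^{-4L-6}$. This is the power counting associated with the
critical dimension $4+6/L$ \cite{BDDPR}. Here it holds point by point, before any tensor
reduction or integration.

\section{Power divergences of individual integrals}

In this section we derive (\ref{power}). To speak of individual integrals, we treat the
$x_{ij}^2$ as independent variables, as in the graphical constructions of the integrand. A
monomial $G$ in the planar $F_n$ is called an $f$-graph, and we denote its coefficient by
$c(G)$. Its edges are its poles, and each vertex has at least four of them.

We use the duality (\ref{dual}) in its graph-by-graph form \cite{EHKS12,BHT10}. It is then
an identity in the independent variables. The terms of $M^{(L)}$ are the monomials $\xi G$
for which the cycle $1234$ has no vertices on one side, so they can be drawn in a disk. A
four-cycle with vertices on both sides, which we call \emph{separating}, gives a term in a
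product of lower-loop integrands. We also take three facts from \cite{BHT8,BHT10}. No
contributing $f$-graph has a divergent cluster through seven loops. At eight loops ($n=12$)
there are contributing $f$-graphs with a six-point cluster for which $E\ge10$. All
contributing $f$-graphs at these orders are three-connected, so that their plane drawing is
unique.

\subsection{Gluing along four-cycles}

Call a four-cycle $C$ of $G$ \emph{admissible} if the rest of the graph is connected and is
adjacent to all four vertices of $C$. With $C$ labeled as $1234$, the monomial $\xi G$ cannot
occur in any product of lower-loop integrands. It is therefore a term of $M$, with
coefficient $c(G)$.

Given two graphs with admissible cycles, identify the cycles and form $G=\xi G_1G_2$. The
sides of $C$ remain edges, its diagonals are no longer edges, and all other edges are kept.
We have
\begin{equation}\label{glue}
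c(\xi G_1G_2)=c(G_1)\,c(G_2)\,,
\end{equation}
which is a version of the box substitution rule of \cite{BCJK}. To see this, look for the
monomial $(\xi G_1)(\xi G_2)$ on the right-hand side of (\ref{dual}). Its loop points form two
connected components, and $I$ must be a union of components. The terms in which $I$ or
$\bar I$ is empty do not contain it, because two disjoint connected sets inside a disk cannot
both be adjacent to the same four boundary points. The two remaining terms give (\ref{glue}).

Gluing cannot create a divergence out of convergent graphs. Let $\nu(S)=4|S|-2E(S)$ be the
net number of edges leaving $S$. It is even, it is the same for $S$ and its complement, and
for a cluster it equals $\omega+4$. In a convergent graph $\nu=0$ for the empty set, $\nu=4$
for a single point, and $\nu\ge6$ when $S$ and its complement both have at least two points.
For $G=\xi G_1G_2$, with any common four-cycle $C$,
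\begin{equation}
\nu(S)=\nu_1(S_1)+\nu_2(S_2)-\nu_C\,.
\end{equation}
Here $S_i$ is the part of $S$ in $G_i$, and $\nu_C$ counts the factors of $\xi$ which join $S$
to its complement. Let both of these sets have at least two points. Exchanging them if
necessary, we may assume $|S\cap C|\le2$. If $|S\cap C|=2$, then $\nu_1,\nu_2\ge6$ and
$\nu_C\le6$. If $|S\cap C|=1$, then $\nu_C=4$, both $\nu_i\ge4$, and one of them is at least
$6$. If $S\cap C$ is empty, then $\nu_C=0$, and either one $\nu_i\ge6$ or both equal $4$. In
all cases $\nu(S)\ge6$. We conclude that a contributing divergent eight-loop graph has no
separating four-cycle.

\subsection{The eight-loop graphs}

Let $G$ be such a graph, $S$ its six-point cluster and $T$ the complement. Since
$\nu(S)=\nu(T)$, each of the two sets contains at least ten edges. A planar graph with six
vertices and ten edges is connected, so $T$ lies in a single face of the graph on $S$. If the
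boundary of this face has length $\ell$, Euler's formula allows at most $15-\ell$ edges in $S$.
Thus $\ell\le5$.

The vertices of $S$ which are not on this boundary have all their neighbors in $S$. A triangle
cannot enclose just one or two of them: a single one would have only three neighbors, and two
would require ten edges on five vertices. We can now go through the possible boundaries.
\begin{itemize}
\item A triangle with a pendant edge would enclose two vertices, which is impossible.
\item A four-cycle would be separating.
\item A triangle $v_1v_2v_3$ would enclose three vertices. Any one of them, $z$, is adjacent to
two corners, say $v_1$ and $v_2$. The triangle $v_1zv_2$ is empty, so the cycle $v_1zv_2v_3$
would be separating.
\end{itemize}
The boundary is therefore a five-cycle. Then $S$ has exactly ten edges and no internal
numerators, and its other faces are triangles. If the sixth vertex had four neighbors, they would
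form a separating cycle. Hence $S$ is a wheel with five spokes, and $\omega(S)=0$. The same is
true of $T$.

The remaining edges run across the annulus between the two rims, and every rim vertex has at least
one of them. As we go around the annulus, each such edge is obtained from the previous one by a
step along the rim of $S$, along the rim of $T$, or along both. We denote these steps by $A$, $B$
and $D$. The sequences $AA$ and $BB$ do not occur, since the four neighbors of the middle rim vertex
would form a separating cycle. A rim vertex thus has either one neighbor or two adjacent neighbors
on the other rim.

A step $D$, or a pair of steps $AB$ or $BA$, bounds an empty four-cycle $Q$ with one side on each rim.
There are five steps along each rim in total, so such a cycle exists. After it is removed, four steps
along each rim remain, and they contain a second such cycle $Q'$. The cycles $Q$ and $Q'$ use different
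rim edges. If a diagonal of one of them is an edge of $G$, then by the previous paragraph it is drawn
inside that cycle, and so it is not a side of the other.

\subsection{Higher loops}

Take $p$ copies of $G$ and glue the cycle $Q'$ of each copy to the cycle $Q$ of the next, matching $S$
with $S$ and $T$ with $T$. We obtain a graph $G_p$ with $8p+4$ vertices. Its vertices split into two
chains of wheels, $S_p$ and $T_p$, in which successive wheels share a rim edge. Every rim vertex keeps an
edge to the opposite rim of its copy, because gluing removes only diagonals.

Let us check that the cycle $Q'$ of the last copy is admissible. Its removal takes two vertices from the
last wheel of each chain, and at most one vertex from any shared edge. A wheel remains connected when two
vertices are removed, so both chains remain connected. They are still joined through the rim vertex of $S$
opposite to $Q'$, which has no neighbor in $Q'$. The two hubs are adjacent to the four vertices of $Q'$. The
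same argument applies to the cycle $Q$ of a single copy. By (\ref{glue}) and induction,
\begin{equation}
c(G_p)=c(G)^p\neq0\,.
\end{equation}

For a given $L\ge8$ put $p=\lfloor L/8\rfloor$. If $L>8p$, glue to the last cycle $Q'$ the $f$-graph of the
ladder integral with $L-8p$ loops, which has coefficient one. Now choose as external points the hub and three
consecutive rim vertices of one wheel of $T_p$. This cycle is admissible. Indeed, $S_p$ is connected, the ladder
and all remaining rim vertices of $T_p$ are attached to it, and every remaining hub is attached to one of these
vertices. The resulting integral therefore occurs in $M^{(L)}$ with coefficient $c(G)^p$.

In this integral $S_p$ is a cluster of $4p+2$ loop points, with $9p+1$ edges and no internal numerators. Thus
\begin{equation}
\omega(S_p)=4(4p+1)-2(9p+1)=2-2p\,,
\end{equation}
which is (\ref{power}). Off shell the integrand is positive, so the integral does diverge. As the cluster
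contains no external point, its power counting is the same with the Higgs regulator.

\section{Summary and discussion}

We have determined how the convergence property observed in \cite{DKS} extends to all loops. Term by term it
fails at every order from eight loops on, and the degree of divergence grows at least linearly with $L$. For
the sum it holds with a margin which does not depend on $L$. Every cluster of the correlator integrand has
$\omega=2$, the classical dimension of the Konishi operator, and the leading term is the product (\ref{main}).
This gives an off-shell completion of the four-gluon amplitude which is absolutely convergent and exactly dual
conformal. The same mechanism makes the Higgs-regulated amplitude absolutely convergent and fixes the large
momentum behavior (\ref{UV}).

One of our statements is conditional. In Section~\ref{naive}, the convergence of the amplitude's own integrals
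off shell, with no completion, was deduced from the conjecture of \cite{CC}. A direct proof would have to control
the clusters containing an external point, for which the Higgs regulator gives no information. Note also that
(\ref{uv}) does not determine the coefficient of the double logarithms at small virtuality. For the amplitude of
Section~\ref{naive} this coefficient was found in \cite{CC} to differ from the cusp anomalous dimension.

The relations (\ref{main}) with $4\le k\le n-4$ are quadratic in the lower-loop integrands and hold at finite $N$.
It would be useful to know how much they add to the existing bootstrap constraints, especially beyond the planar
limit. We also do not know whether power divergences occur before sixteen loops.

Finally, our argument establishes the cancellations without saying which integrals cancel against each other. One
may ask whether the terms can be regrouped into separately convergent planar integrals with polynomial numerators.
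Such a representation would restore the picture of \cite{DKS} term by term, in a larger class of integrals.

\end{document}
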